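# Three variables versus four: when relaxation-based shortest paths need cubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atalig, Hickerson, Srivastav, Zheng and Chrobak proved that relaxation-based shortest-path algorithms need Ω(n³) steps if they branch on three particular kinds of comparison. We prove this bound for algorithms that branch on *arbitrary functions of any three variables*, and on arbitrary functions of all tentative distances together with one edge weight. The number three is best possible: with linear inequalities in four variables, O(n^{5/2}) steps suffice. For every ε > 0, a constant number of variables suffices for O(n^{2+ε}) expected steps. We also raise the non-adaptive lower bound for graphs with m edges from Ω(mn/log n) to the optimal Ω(mn). These results answer questions of Atalig et al. and of Eppstein.

## 1. Introduction

### The model

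We use the query/relaxation model of [1]. The input is a complete digraph on $n$ vertices with a source $s$ and weights $\ell_{uv}$ that form no negative cycle. Each vertex has a *label*, initially $D[s]=0$ and $D[v]=\ell_{sv}$. The weights and labels are the *variables*. An algorithm is a decision tree with two kinds of step:

- A *relaxation* sets $D[v]\leftarrow\min\{D[v],D[u]+\ell_{uv}\}$.
- A *test* evaluates a function with finite range on a specified set of variables, and branches on the result.

The cost is the number of steps until every label equals the distance from $s$. As in [1], all other computation is free. A randomized algorithm is a distribution over decision trees whose tests come from a countable family. This includes every algorithm that tosses coins.

### Previous results

Atalig et al. [1] proved an $\Omega(n^3)$ lower bound when the only tests are

$$D[u]<D[v],\qquad \ell_{uv}<\ell_{xy},\qquad D[u]+\ell_{uv}<D[v].$$

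The last of these is called an *edge query*. Their bound covers randomized algorithms and uses polynomially bounded weights. To my knowledge it is the strongest previous result for adaptive algorithms in this model. They asked whether linear inequalities in a constant number of variables allow a subcubic algorithm. They also proposed studying *unconditional updates* $D[v]\leftarrow D[u]+\ell_{uv}$.

For non-adaptive algorithms, which make no tests, Eppstein [2] proved an $\Omega(n^3)$ bound, and Hu and Kozma [3] showed that the deterministic leading constant is $1/2$. For graphs with $m$ edges, Eppstein proved $\Omega(mn/\log n)$, and $\Omega(mn)$ when $m\ge n^{1+\varepsilon}$. He asked whether the logarithmic gap for sparse graphs can be closed. Theorem 4 of [1] extends these two bounds to label comparisons and weight comparisons.

Following Fineman [4], general algorithms for real weights now take time $n^{2+o(1)}$ [5, 6] and $m^{1+o(1)}$ [7]. They store and compare auxiliary sums of many weights, so they lie outside the models considered here.

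### New results

Call a test **narrow** if it reads at most three variables, or if it reads at most one weight and any number of labels. Nothing is assumed about the function it computes. It may multiply, round, extract digits or hash, and it may return any fixed number of bits.

**Theorem 1.** Let $n$ be sufficiently large. For every randomized algorithm with narrow tests, there are integer weights without negative cycles on which the probability that all labels are correct within $n^3/1500$ steps is at most $2^{-n/5}$.

If the tests are signs of homogeneous linear forms in at most three variables, with polynomially bounded integer coefficients, then the weights can be taken polynomially bounded.

This contains the main $\Omega(n^3)$ theorem of [1] (its Theorem 2). We do not optimize the constant. Large weights are unavoidable in the first statement, since one-variable threshold tests can read all weights of absolute value at most $W$ in $O(n^2\log W)$ steps.

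The next theorem shows that neither the number of variables nor the update rule can be relaxed.

**Theorem 2.** There is a deterministic algorithm with $O(n^{5/2})$ steps in each of the following models:

- (a) relaxations and linear inequalities in at most four variables with coefficients $\pm1$;
- (b) unconditional updates and edge queries.

Thus the question of [1] has a positive answer, and four is the least number of variables that permits a subcubic number of steps.

**Theorem 3.** For each fixed integer $j\ge2$, there is an always-correct randomized algorithm with $O(n^{2+1/j}\log^2n)$ expected steps. It uses relaxations and linear inequalities in at most $16j$ variables with bounded integer coefficients.

The last theorem answers Eppstein's question. As in [2], labels other than $D[s]$ start at $\infty$ here. The initialization of [1] differs from this by fewer than $n$ relaxations.

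**Theorem 4.** There is a constant $c>0$ such that, for all large $n$ and all $m$ with $n\le m\le n(n-1)$, some digraph with $n$ vertices and $m$ edges has the following property. Under a suitable distribution on $\{0,1\}$ weights, every sequence of at most $cmn$ relaxations computes all distances with probability at most $2^{-cn}$.

With general integer weights, the same holds for algorithms that may also compare two labels or two weights.

### Sources of the methods

Hiding a path two edges at a time comes from [2]. Decoy improvements and masking by vertex potentials come from [1]. Moran, Snir and Manber [8] used Ramsey's theorem to reduce arbitrary tests to comparisons for order-invariant problems. Shortest paths are not order-invariant, so we use the Graham–Rothschild theorem instead. Our use of it follows the pivot-column viewpoint of the Ramsey theory of vector spaces. The resulting tests are still stronger than comparisons, and we need a new hard instance to defeat them. Theorem 2(a) adapts two techniques of Fredman [10, 11]. Other tools are credited where they are used.

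## 2. A masking lemma for arbitrary tests

We use the dual Ramsey theorem of Graham and Rothschild [9]:

> For all $t$ and $c$ there is a $T$ with the following property. For every $c$-colouring of the partitions of $\{1,\dots,T\}$ into at most $t$ blocks, some partition into $t$ blocks has, for each $k\le t$, all its $k$-block coarsenings of one colour.

The usual statement is for one value of $k$. Applying it successively for each $k$ gives this form.

The *trace* of a finite sequence is the list of its distinct entries in order of first appearance.

**Lemma 5.** Take finitely many functions $f_\tau$ of finite range, where $f_\tau$ is defined on $\mathbb Z^{Q_\tau}$. Take finite sets $\Sigma_\tau\subset\mathbb Z^{Q_\tau}$ and positive integers $t,K$. There are positive integers $g_1,\dots,g_t$ with $g_i>K\sum_{j>i}g_j$ such that, for $z_1,\dots,z_t\in\Sigma_\tau$, the value $f_\tau(\sum_i g_iz_i)$ depends only on $\tau$ and the trace of $(z_1,\dots,z_t)$.

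*Proof.* For $B\subseteq\{1,\dots,T\}$ put $g(B)=\sum_{h\in B}(K+1)^{T-h}$. Always order the blocks of a partition by their least elements. Colour $(B_1,\dots,B_k)$ by the table of values

$$f_\tau\big(g(B_1)b_1+\dots+g(B_k)b_k\big),$$

taken over all $\tau$ and all $b_1,\dots,b_k\in\Sigma_\tau$. The number of colours is bounded independently of $T$. For large $T$, take the partition $(B_1,\dots,B_t)$ given by the theorem and put $g_i=g(B_i)$. The growth condition follows by summing a geometric series.

Suppose $(z_1,\dots,z_t)$ has trace $(b_1,\dots,b_k)$. Merge blocks $B_i$ with equal $z_i$. This gives a coarsening $(B'_1,\dots,B'_k)$ with $\sum_i g_iz_i=\sum_h g(B'_h)b_h$. All $k$-block coarsenings have the same table, which proves the lemma. ∎

Now suppose each $\tau$ also comes with homomorphisms

$$P_\tau:\mathbb Z^r\to\mathbb Z^{Q_\tau},\qquad \sigma_\tau:\mathbb Z^{Q_\tau}\to\mathbb Z,\qquad \operatorname{im}P_\tau=\ker\sigma_\tau .$$

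We allow $\sigma_\tau=0$. A *column* is a vector in $\{-1,0,1\}^{Q_\tau}$. The *type* of a sequence of columns $C_1,\dots,C_q$ is its first column $C_i$ with $\sigma_\tau(C_i)\ne0$, or $\bot$ if there is none. The type records the vector $C_i$ but not the index $i$. The sequence is *regular* if its type is $\bot$ or has $\sigma_\tau$-value $\pm1$.

**Lemma 6.** For every $q$ there are $\mu\in\mathbb Z^r$ and positive integers $y_1,\dots,y_q$ with the following properties.

1. Every coordinate of $\mu$ is at least $10y_1$, and $y_i\ge10y_{i+1}$ for $i<q$.
2. For regular sequences, $f_\tau(P_\tau\mu+\sum_i y_iC_i)$ depends only on $\tau$ and the type.

*Proof.* Let $J$ be the number of tables that assign a value of $f_\tau$ to each pair $(\tau,C)$, where $C$ is a column with $\sigma_\tau(C)=\pm1$. We first work with sequences of length $q'=qJ$.

For $S\subset\mathbb Z\times\mathbb Z^r$, write

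$$S(\tau,C)=\{cC+P_\tau\nu:(c,\nu)\in S\}.$$

Choose finite sets $S_{q'},\dots,S_1,S_0$, in that order, so that the following hold for all $\tau$ and all columns $C,C'$.

- (a) For $i\ge1$, the set $S_i$ contains $(1,\mathbf 0)$. Also $S_i(\tau,C)\supseteq S_j(\tau,C')$ whenever $j>i$ and $\sigma_\tau(C)=\pm1$.
- (b) The set $S_0\subset\{0\}\times\mathbb Z^r$ contains $(0,\mathbf 1)$, where $\mathbf 1$ is the all-ones vector. Also $S_0(\tau,0)\supseteq S_j(\tau,C')$ whenever $j\ge1$ and $\sigma_\tau(C')=0$.

Each choice has to cover only finitely many vectors. Condition (a) can be met because $\sigma_\tau(C)=\pm1$ implies $\mathbb Z^{Q_\tau}=\mathbb ZC+\operatorname{im}P_\tau$. Condition (b) can be met because the vectors to be covered lie in $\ker\sigma_\tau$.

List the elements of $S_0$, then those of $S_1$, and so on. Start each group with the element named in (a) or (b). Let $B\ge1$ bound the absolute values of all coordinates in the list. Apply Lemma 5 with $t$ the length of the list, $K=100B$, and $\Sigma_\tau$ the union of all sets $S_i(\tau,C)$. This attaches a number $g$ to each entry $(c,\nu)$ of the list. Define

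$$\mu=\sum_{\text{all entries}}g\nu,\qquad y_i=\sum_{\text{entries of }S_i}gc .$$

Each coordinate of $\mu$ is within 1% of the first $g$ of $S_0$. Each $y_i$ is within 1% of the first $g$ of $S_i$. This gives property 1.

With $C_0=0$, we have

$$P_\tau\mu+\sum_{i\ge1}y_iC_i=\sum_{i\ge0}\ \sum_{\text{entries of }S_i}g\,(cC_i+P_\tau\nu).$$

Consider the trace of the vectors $cC_i+P_\tau\nu$ for a regular sequence. If the type is $\bot$, then by (b) only $S_0$ contributes to the trace. The value of $f_\tau$ then depends only on $\tau$.

Otherwise, let $i$ be the first index with $\sigma_\tau(C_i)\neq0$. By (b), the groups $S_1,\dots,S_{i-1}$ contribute nothing new. By (a), neither do the groups after $S_i$. So the trace, and hence the value of $f_\tau$, depends only on $(\tau,i,C_i)$.

Each index $i$ therefore defines one of the $J$ tables, and some $q$ indices define the same table. Keep those indices and set all other columns to zero. ∎

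## 3. Proof of Theorem 1

Put $N=\lfloor(n-1)/4\rfloor$ and $R=\lfloor n^3/1500\rfloor$. Truncate the algorithm's trees after $R$ steps. There are countably many truncated trees, and each is finite. Choose finitely many with total probability at least $1-2^{-N}$. Let $\mathcal T$ be the finite set of tests they use. Since $D[s]$ is always zero, we may assume that no test reads it.

### 3.1 Layers and masks

Fix disjoint sets $V_0,V_1,V_2,V_3$, each of $N$ vertices other than $s$. There are three kinds of edge:

- *source edges* $(s,v)$;
- *layer edges*, from $V_i$ to $V_{i+1}$, with indices modulo 4;
- *idle edges*, which are all the others.

A *mask* $\mu$ consists of an integer $\phi_v$ for each $v\ne s$ and an integer $\psi_e$ for each idle edge $e$. Put $\phi_s=0$, and put $\psi_e=0$ on edges that are not idle. We will write the weights and labels as

$$\ell_{uv}=w(u,v)+\psi_{uv}+\phi_v-\phi_u,\qquad D[v]=d(v)+\phi_v .$$

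Relaxations act on $d$ exactly as they would with weights $w+\psi$.

Let $\tau\in\mathcal T$ compute $f_\tau$ on the set of variables $Q_\tau$. Let $P_\tau\mu$ be the contribution of the mask to those variables. Form a multigraph with an edge $uv$ for each non-idle weight $\ell_{uv}\in Q_\tau$, and an edge $sv$ for each label $D[v]\in Q_\tau$.

Ignoring directions, the layer edges form a simple bipartite graph, and the labels form a star. Since $\tau$ is narrow, its multigraph has at most one cycle. Such a cycle is one of the following.

- A **digon** consists of $\ell_{sv}$ and $D[v]$.
- A **triangle** consists of the weight of a layer edge $(u,v)$, one of $\ell_{su},D[u]$, and one of $\ell_{sv},D[v]$. Any further variables of the test are labels.

Let $\sigma_\tau$ be the signed sum around the cycle, or zero if there is no cycle. Integer values on edges are differences of integer vertex potentials exactly when their signed sums around all cycles vanish. Each idle weight has its own free coordinate $\psi_e$. Hence $\operatorname{im}P_\tau=\ker\sigma_\tau$.

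Apply Lemma 6 with $q=n^2$, and fix the resulting $\mu$ and $y_1,\dots,y_q$.

A step *probes* a layer edge if it relaxes that edge, or if it is a test with a cycle that reads the weight of that edge. By the classification above, **each step probes at most one edge**.

### 3.2 The instances

Fix $x_1\in V_0$. A *secret* is a simple path of layer edges

$$x_1,a_1,x_2,a_2,\dots,x_N,a_N,x_{N+1}.$$

Each vertex after $x_1$ has at least $N/2$ choices, so there are at least $(N^2/4)^N$ secrets.

For $t\le N$, let $A_t$ be the layer following that of $x_t$, with $a_1,\dots,a_{t-1}$ removed. Introduce the *symbols*

$$H,\qquad \alpha_t\ \ (t\le N+1),\qquad \beta_{t,a}\ \ (t\le N,\ a\in A_t).$$

Call $\beta_{t,a}$ a *decoy* if $a\ne a_t$. Order the symbols by

$$H>\alpha_1>\beta_{1,a_1}>\alpha_2>\dots>\beta_{N,a_N}>\alpha_{N+1}>\text{all decoys}.\tag{1}$$

Among the decoys, a larger $t$ gives a larger symbol, and ties are broken arbitrarily. There are at most $q$ symbols. Give the $i$th largest the value $y_i$.

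If $a=a_t$, then $t$ is the last index with $a\in A_t$. Together with Lemma 6, this gives

$$\begin{gathered}\beta_{t,a}\text{ increases with }t\text{ for each fixed }a,\\ \beta_{t,a_t}>\alpha_{t+1}+\gamma\text{ for every decoy }\gamma,\qquad \psi_e\ge H\text{ for every idle }e.\end{gathered}\tag{2}$$

Define $w$ as follows.

| Edge | $w$ |
|---|---|
| $(s,x_1)$ | $-\alpha_1$ |
| $(x_t,a)$ with $t\le N$ and $a\in A_t$ | $\alpha_t-\beta_{t,a}$ |
| $(a_t,x_{t+1})$ with $t\le N$ | $\beta_{t,a_t}-\alpha_{t+1}$ |
| any other layer edge | $H$ |
| any other edge | $0$ |

Under $w+\psi$, the only negative edge is $(s,x_1)$, and every edge into $s$ has weight at least $H>\alpha_1$. So there is no negative cycle.

Once $x_t$ has its correct label, it can improve every vertex in $A_t$. All these improvements have the same symbolic form. Only the improvement of $a_t$ is large enough to travel further, and it does so along a single edge. The next two lemmas make this precise.

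**Lemma 7.** At every moment, the labels are described by a *state*. A state consists of a *phase* $p\le N+1$ and a *stamp* $\operatorname{st}(a)\le p$ for each $a\in V_1\cup V_3$, and satisfies:

- $d(x_j)=-\alpha_j$ for $j\le p$, and $\operatorname{st}(a_j)=j$ for $j<p$;
- if $\operatorname{st}(a)=j>0$, then $a\in A_j$ and $d(a)=-\beta_{j,a}$;
- all other values of $d$ are zero.

Only two kinds of relaxation change the state:

1. Relaxing $(x_j,a)$ with $j\le p$ and $a\in A_j$ replaces $\operatorname{st}(a)$ by $\max\{\operatorname{st}(a),j\}$.
2. Relaxing the *key edge* $(a_p,x_{p+1})$, when $p\le N$ and $\operatorname{st}(a_p)=p$, increases the phase by one.

*Proof.* Initially $p=1$ and all stamps are zero. Consider a relaxation from a state of this form.

Source edges never improve a label. Neither do edges with $w+\psi\ge H$, since all values of $d$ lie in $[-\alpha_1,0]$.

An edge $(x_j,a)$ with $a\in A_j$ offers a positive value if $j>p$. If $j\le p$, it offers $-\beta_{j,a}$, and (2) gives rule 1.

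An edge $(a_j,x_{j+1})$ offers a positive value if $\operatorname{st}(a_j)<j$, by (2). Otherwise $\operatorname{st}(a_j)=j\le p$, and the edge offers $-\alpha_{j+1}$. This is an improvement exactly when $j=p$. ∎

The distance to $x_{N+1}$ under $w+\psi$ is at most $-\alpha_{N+1}<0$. So the labels cannot all be correct before phase $N+1$.

### 3.3 What a step reveals

**Lemma 8.** Suppose two secrets agree up to $x_p$, where $p\le N$, and their runs are in the same state of phase $p$. Apply the same relaxation, or the same test from $\mathcal T$, in both runs. Assume that either the step probes the key edge in neither run, or the two key edges coincide. Then the outcomes and the next states are the same.

*Proof.* For relaxations this follows from Lemma 7. Consider a test $\tau$.

The *formal value* of $\ell_e$ is $w(e)$, and that of $D[v]$ is $d(v)$, each written as a combination of symbols. The *column of a symbol* lists its coefficients in the formal values of the variables in $Q_\tau$. The test is evaluated at $P_\tau\mu+\sum_i y_iC_i$, where $C_i$ is the column of the $i$th largest symbol, or zero if there is no such symbol.

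Applying $\sigma_\tau$ to the formal values gives the *cycle sum*. The type is the column of the largest symbol in the cycle sum, which we call its *leading symbol*. If the cycle sum is zero, the type is $\bot$. By Lemma 6, it suffices to show that both column sequences are regular and have the same type. This is immediate if the test has no cycle, so assume it has one.

Call $\alpha_j$ and $\beta_{j,a}$ *early* if $j\le p$. Call $D[v]$ and $\ell_{sv}$ *source variables*. A source variable has the same formal value in both runs. That value is zero or the negative of an early symbol.

Call the following layer edges *known*:

- $(x_j,a)$ with $j\le p$ and $a\in A_j$;
- $(a_j,x_{j+1})$ with $j<p$;
- the key edge, if it is the same in both runs.

A known edge has the same formal value in both runs. By the hypothesis, an unknown layer edge read by the test is not a key edge. So in each run its formal value is one of

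$$H,\qquad \alpha_j-\beta_{j,a}\ \ (j>p),\qquad \beta_{j,a_j}-\alpha_{j+1}\ \ (j>p).\tag{3}$$

None of these contains an early symbol.

*Case 1: a digon.* The cycle sum is the same in both runs, and is zero or $\pm\gamma$ for an early symbol $\gamma$. The coefficients of $\gamma$ in source variables and known edges agree. Its coefficients in idle edges and in the expressions (3) are zero. So the sequences are regular and the types agree.

In the remaining cases the cycle is a triangle with layer edge $(u,v)$. Write the formal values of its two source variables as $-\delta_u$ and $-\delta_v$. The cycle sum is $w(u,v)-\delta_u+\delta_v$.

*Case 2: a triangle with a known edge.* Every variable of the test has the same formal value in both runs. We check that the leading symbol is also the same, and has coefficient $\pm1$.

For $(u,v)=(x_j,a)$, the cycle sum is

$$(\alpha_j-\delta_u)+(\delta_v-\beta_{j,a}).$$

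Here $\delta_u\in\{0,\alpha_j\}$, and $\delta_v$ is zero or some $\beta_{i,a}$. Since $a\in A_j$, we can have $a=a_i$ only for $i\ge j$. Thus every $\beta_{i,a}$ is smaller than $\alpha_j$, and $\alpha_j$ leads if $\delta_u=0$. If $\delta_u=\alpha_j$, the sum is $\delta_v-\beta_{j,a}$. It is zero, or by (2) it is led by its symbol with the largest first index.

For $(u,v)=(a_j,x_{j+1})$, the cycle sum is

$$(\beta_{j,a_j}-\delta_u)+(\delta_v-\alpha_{j+1}),\qquad \delta_v\in\{0,\alpha_{j+1}\}.$$

If $\delta_u=\beta_{j,a_j}$, this is zero or $-\alpha_{j+1}$. Otherwise $\delta_u$ is zero or a decoy, and $\beta_{j,a_j}$ leads.

*Case 3: a triangle with an unknown edge.* We claim that in each run the first symbol of the relevant expression in (3) leads.

- This is clear for $H$.
- For an edge $(x_j,a)$ with $j>p$ and $a\in A_j$, we have $\delta_u=0$. Also $\delta_v$ is zero or a decoy, because $a\notin\{a_1,\dots,a_p\}$.
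- For an edge $(a_j,x_{j+1})$ with $j>p$, we have $\delta_v=0$, and $\delta_u$ is zero or a decoy.

The claim follows from (1). The leading symbol is not early, and every variable of the test except $\ell_{uv}$ is a source variable. So in both runs the type is the unit vector at $\ell_{uv}$, and the sequences are regular. ∎

### 3.4 Counting secrets

Fix one of the chosen trees. Suppose that on some secret it reaches phase $N+1$ within $R$ steps. Let $t_p$ be the first step executed in phase $p$ that probes the key edge of that phase. Such a step exists by Lemma 7, and $t_1<\dots<t_N\le R$.

These times determine the secret. To see this, take two secrets with the same times. We show by induction on steps that their runs have the same outcomes and states, and that the secrets agree up to $x_p$, where $p$ is the current phase.

By induction, the next step is the same in both runs. Before time $t_p$ it probes neither key edge. At time $t_p$ it probes both, so the key edges coincide, because a step probes at most one edge. Lemma 8 therefore applies throughout phase $p$. When the phase ends, the secrets agree up to $x_{p+1}$. This completes the induction.

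The fraction of secrets on which the tree succeeds is therefore at most

$$\binom RN\Big(\frac{N^2}{4}\Big)^{-N}\le\Big(\frac{4eR}{N^3}\Big)^N\le2^{-N}$$

for large $n$, since $256e/1500<1/2$. Average over the trees and add the discarded probability. For some secret, the success probability is at most $2^{1-N}\le2^{-n/5}$. This proves the first statement of Theorem 1.

### 3.5 Polynomial weights for linear tests

Suppose the tests are signs of forms in at most three variables, with integer coefficients of absolute value at most $B=n^{O(1)}$. There are $F=n^{O(1)}$ such forms. We replace Lemma 6 by a direct choice of values.

Give each decoy $\beta_{t,a}$ the value $t$. Give the other symbols, in increasing order, the values $N+1,\,2(N+1),\dots$. Then $H=O(n^2)$, and the inequalities between symbols in (1) and (2) hold. Those inequalities show that each nonzero cycle sum listed in Lemma 8 has the sign of its leading coefficient.

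Choose each coordinate of a mask uniformly from $\{1,\dots,F+1\}$. A form $\lambda$ with $\lambda\circ P_\tau\ne0$ vanishes on this mask with probability at most $1/(F+1)$. So for some mask, none of these forms vanishes. Multiply that mask by $4BH$. In particular, $\psi_e\ge H$ on idle edges.

Every formal value has absolute value at most $H$. Hence a form with $\lambda\circ P_\tau\ne0$ has a constant sign, fixed by the mask. A form with $\lambda\circ P_\tau=0$ is a multiple of $\sigma_\tau$, so its sign is determined by the type. Lemmas 7 and 8 and the counting argument now apply unchanged, and all weights are polynomially bounded. ∎

## 4. Subcubic algorithms

All three algorithms use the following form of policy iteration. Maintain a spanning tree rooted at $s$ whose path lengths are the labels. Initially it is the star. A *round* has three parts.

1. For each $v\ne s$, find $u\notin\{s,v\}$ minimizing $D[u]+\ell_{uv}$.
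2. For each $v$, make an edge query on $(u,v)$. If the answer is yes, make $u$ the parent of $v$.
3. Relax the edges of the new tree from the root downwards.

After part 2, every parent edge $(u,v)$ satisfies $D[u]+\ell_{uv}\le D[v]$, strictly if the edge is new. A cycle of parent edges would contain a new edge, and so would be negative. Thus the parent edges still form a tree.

By induction on depth, the new tree path to $v$ has length at most $\min\{D[v],\min_u(D[u]+\ell_{uv})\}$, evaluated with the old labels. So part 3 sets the labels to the new path lengths, and a round makes at least the progress of a synchronous Bellman–Ford round. Hence $n$ rounds suffice.

Parts 2 and 3 take $O(n^2)$ steps in total. It remains to implement part 1.

### 4.1 Proof of Theorem 2(a)

Following Fredman [10], divide the vertices other than $s$ into $O(\sqrt n)$ groups of size at most $\lceil\sqrt n\rceil$. For each pair $u<u'$ in a group, sort the numbers

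$$c_v=\ell_{u'v}-\ell_{uv}\qquad(v\notin\{s,u,u'\})$$

by insertion. This is done once, before the first round. The comparison $c_v<c_{v'}$ is the test

$$\ell_{uv'}+\ell_{u'v}<\ell_{uv}+\ell_{u'v'}.\tag{4}$$

In each round, locate $D[u]-D[u']$ in the sorted list of each pair. The comparison $D[u]-D[u']<c_v$ is the test

$$D[u]+\ell_{uv}<D[u']+\ell_{u'v}.\tag{5}$$

The position found determines the answer to (5) for every $v$. We thus know a minimizer within each group, for every $v$. Comparing the group minimizers by (5) takes $O(n^{3/2})$ tests per round, and $O(n^{5/2})$ in total.

There are $S=O(n^{5/2})$ searches in sorted lists, counting both insertions and locations. Perform them in a fixed order. To avoid paying $\log n$ for each, we use weighted search as in [11].

The result of a search is the number of list entries not exceeding its key. Let $\Gamma$ be the set of complete sequences of search results, over all valid inputs. Such a sequence is determined by the signs of $O(n^4)$ fixed linear forms in at most $2n^2$ numbers, namely the weights and the labels at the start of each round. A set of $M$ linear forms in $r$ variables has at most $(2eM)^r$ sign patterns [13, Lemma 2.1]. So $\log_2|\Gamma|=O(n^2\log n)$.

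Before a search, consider the members of $\Gamma$ that agree with the earlier search results. Let $p_i$ be the fraction of them whose next result is $i$. By the theorem of Gilbert and Moore [12], some binary search tree finds each result $i$ with $p_i>0$ in at most $\log_2(1/p_i)+2$ comparisons. Use that tree.

The logarithms telescope along a run. All searches together therefore use at most $\log_2|\Gamma|+2S=O(n^{5/2})$ tests. ∎

### 4.2 Proof of Theorem 2(b)

Part 3 of a round works equally well with unconditional updates. We simulate each of (4) and (5) in $O(1)$ steps, assuming $n\ge7$.

For (5), set $D[v]\leftarrow D[u']+\ell_{u'v}$ and query the edge $(u,v)$.

For (4), choose distinct vertices $z,y\notin\{s,u,u',v,v'\}$. Perform unconditional updates along the walk

$$s,z,u,v,z,u',v',z,y,$$

and then along the walk

$$s,z,u,v',z,u',v,z.$$

Now query $(z,y)$. Both sides of this query contain the weights of $(s,z)$, $(z,u)$, $(z,u')$, $(v,z)$, $(v',z)$ and $(z,y)$ exactly once. Cancelling them leaves (4).

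Each simulation changes at most six labels and never changes $D[s]$. Afterwards, restore the changed labels by updates from their parents in the current tree, in order of depth. ∎

### 4.3 Proof of Theorem 3

We use a theorem of Kane, Lovett and Moran [13, Corollary 1.9]. Let $\mathcal H$ be a set of linear forms in $r$ variables, with integer coefficients of absolute value at most $W$. Their signs at an unknown point can be found with $O(r\log(rW)\log|\mathcal H|)$ sign tests, each on a member of $\mathcal H$ or on a difference of two members.

Put $K=8j^2$. Let $\mathcal C$ be the set of signed sums of at most $4j$ weights, including zero. Apply the theorem to all differences of the forms $iC$, where $C\in\mathcal C$ and $|i|\le K$. This sorts the values $iC$, with ties identified. It takes $O(n^2\log^2n)$ tests, each on at most $16j$ variables. Every round starts with a copy of this sorted list.

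In a round, it suffices to find the signs of the forms

$$h=D[u]+\ell_{uv}-D[u']-\ell_{u'v},$$

where $u,u',v$ are distinct and different from $s$. Regard $h$ as an edge $uu'$ of an undirected multigraph. To *insert* $h$ is to add all its multiples $ih$, $|i|\le K$, to the sorted list. This takes $O(\log n)$ tests and reveals the sign of $h$.

**Inference.** Suppose the ends of $h$ are joined by a path of at most $2j-1$ inserted forms $h_1,\dots,h_t$. The labels telescope, so

$$h=C\pm h_1\pm\dots\pm h_t\qquad\text{for some }C\in\mathcal C .$$

Let $Z$ be the largest absolute value of a term on the right. If $Z=0$, we know that $h=0$. Otherwise, the list determines $\lfloor Kz/Z\rfloor$ for each term $z$. The sum $I$ of these integers satisfies

$$I\le Kh/Z<I+2j.$$

So if $|I|\ge2j$, we know the sign of $h$ without another test.

This rule succeeds whenever $|h_i|\le|h|$ for all $i$. Indeed, then $Z\le2j|h|$. So either $Z=0$, or $K|h|/Z\ge4j$ and hence $|I|\ge2j$.

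**Sampling.** An $n$-vertex graph of girth greater than $2j$ has at most $B=n^{1+1/j}+n$ edges. Otherwise it has a subgraph of minimum degree greater than $n^{1/j}+1$, in which a ball of radius $j$ has more than $n$ vertices.

Let $U$ be the set of forms whose signs are still unknown. Insert each independently with probability $\rho=\min\{1,2B/|U|\}$, and apply the inference rule wherever possible. Repeat until $U$ is empty.

If $\rho=1$, this finishes the round. Otherwise, we combine the greedy spanner construction with the sampling argument of [14]. For the analysis only, scan $U$ in increasing order of $|h|$ while growing a graph $F$, initially empty. Call $h$ *uncovered* if $F$ has no path of at most $2j-1$ edges between its ends. Add $h$ to $F$ if it is uncovered and was sampled.

The graph $F$ has girth greater than $2j$. Whether $h$ is uncovered does not depend on its own coin. Hence

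$$\rho\,\mathbb E[\text{number of uncovered forms}]=\mathbb E|F|\le B.$$

All other forms are resolved by inference, so in expectation at most $|U|/2$ forms remain.

A round therefore has $O(\log n)$ iterations in expectation. Given the past, each has expected cost $O(B\log n)$. Summing over $n$ rounds gives $O(n^{2+1/j}\log^2n)$. ∎

## 5. Proof of Theorem 4

Eppstein's construction joins its hard edges through a routing network, which costs a logarithmic factor. We instead use a random simple path in an expander, so that every edge of the path contributes.

Put $d=4\cdot10^6$, $\eta=2/\sqrt d=10^{-3}$ and $\Delta=d/10$. By Friedman's theorem [15], there is an $N_0\ge2d$ such that, for every $N\ge N_0$, some simple $d$-regular graph $G_0$ on $N$ vertices has all nontrivial eigenvalues at most $2\sqrt d$ in absolute value.

Let $A$ be its adjacency matrix, and let $\Gamma(X)$ be the set of vertices with a neighbour in $X$. For $|X|\le N/d$,

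$$\|A\mathbf 1_X\|^2\le d^2|X|^2/N+4d|X|\le5d|X|.$$

By Cauchy–Schwarz, $d|X|\le\|A\mathbf 1_X\|\,|\Gamma(X)|^{1/2}$. With $K=\lfloor N/(2d)\rfloor$, we obtain

$$|\Gamma(X)|\ge2\Delta|X|\qquad\text{whenever }|X|\le2K.\tag{6}$$

### 5.1 Self-avoiding walks with many choices

The following argument is that of Friedman and Pippenger [16] and of Feldman, Friedman and Pippenger [17].

**Lemma 9.** From any starting vertex of $G_0$, there is a deterministic rule that, for $K$ successive steps, offers $\Delta$ unvisited neighbours of the current vertex. This holds whichever offered vertex is chosen at each step.

*Proof.* Keep a set $U$ of marked vertices, initially just the starting vertex. Give each vertex a quota $q(v)$, initially $\Delta$. At the current vertex $v$, we mark $\Delta$ unmarked neighbours one at a time, decreasing $q(v)$ by one each time, and offer these neighbours. We maintain

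$$f(X):=|\Gamma(X)\setminus U|-\sum_{x\in X}q(x)\ge0\qquad\text{for }|X|\le2K.$$

This holds initially by (6).

Call a set of size at most $2K$ *tight* if $f(X)=0$. Before each marking, $|U|\le\Delta K$. So (6) gives $f(X)\ge\Delta(|X|-K)$, and tight sets have size at most $K$. Since $f$ is submodular, the union of two tight sets is tight.

Let $X^*$ be the union of all tight sets avoiding $v$, which is itself tight. Since $f(X^*\cup\{v\})\ge0$ and $q(v)>0$, the vertex $v$ has a neighbour outside $U\cup\Gamma(X^*)$. Mark it and decrease $q(v)$.

This leaves $f$ unchanged on sets containing $v$, and on tight sets avoiding $v$. On every other set, $f$ was at least one and falls by at most one. So the invariant is preserved. All visited vertices are marked, so the offered vertices are unvisited. ∎

### 5.2 The graph and the weights

Given $n$ and $m$, set

$$b=\max\Big\{1,\Big\lfloor\frac{m}{dN_0n}\Big\rfloor\Big\},\qquad N=\Big\lfloor\frac n{db}\Big\rfloor .$$

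For large $n$ we have $N\ge N_0$. Replace each vertex of $G_0$ by $b$ copies. Replace each edge by all arcs, in both directions, between the copies of its ends.

The resulting digraph $G$ has $n'=Nb$ vertices, in-degree and out-degree $\delta=db$, and $m'=n'\delta$ arcs. These numbers satisfy

$$\frac n{2d}\le n'\le n,\qquad \frac m{4dN_0}\le m'\le m .$$

The nontrivial eigenvalues of $G$ have absolute value at most $\eta\delta$. Fix a source $s$ in $G$. Add vertices and edges arbitrarily to reach exactly $n$ and $m$.

We choose a random path from $s$ in $G$ as follows. In $G_0$, concatenate $\lceil b/2\rceil$ walks from Lemma 9, each starting where the previous one ended. Choose uniformly among the offered vertices at every step. On entering a vertex, move in $G$ to a uniformly random unused copy of it.

Each walk uses at most one new copy of any vertex, where $s$ is counted in the first walk. So at least $b/2$ copies are available at every step. The path is simple and has length

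$$L=K\lceil b/2\rceil\ge n'/(8d)=\Omega(n).$$

Any particular path is chosen with probability at most

$$(\Delta b/2)^{-L}=(20/\delta)^L.\tag{7}$$

Give the edges of the path weight 0 and all other edges weight 1. The last vertex of the path receives its correct label only if the path is a subsequence of the relaxation sequence.

### 5.3 Short sequences contain few paths

**Lemma 10.** If $F$ is a set of at most $\eta^4m'$ arcs of $G$, then its adjacency matrix $A_F$ has operator norm at most $4\eta\delta$.

*Proof.* Let $S$ be the set of vertices with out-degree greater than $\eta^2\delta$ in $F$. Define $S'$ in the same way for in-degrees. Both sets have size at most $\eta^2n'$.

The norm of a non-negative matrix is at most the geometric mean of its largest row sum and its largest column sum. So the arcs of $F$ with tail outside $S$ have norm at most $\eta\delta$. The same holds for the remaining arcs with head outside $S'$.

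The rest of $A_F$ is entrywise dominated by the $S\times S'$ submatrix of the adjacency matrix of $G$. That submatrix has norm at most

$$\delta\sqrt{|S||S'|}/n'+\eta\delta\le2\eta\delta .$$

Adding the three bounds proves the lemma. ∎

Take a relaxation sequence of length at most $L\lfloor\eta^4m'\rfloor$, a bound that is $\Omega(mn)$. Discard the edges outside $G$, and cut the sequence into $L$ blocks of length at most $\eta^4m'$.

If a path is a subsequence, its $L$ edges can be assigned to blocks in non-decreasing order. There are at most $4^L$ such assignments. Fix one, and let $F_i$ be the set of arcs in the block assigned to the $i$th edge. By Lemma 10, the number of compatible walks from $s$ is

$$\mathbf e_s^{\mathsf T}A_{F_1}\cdots A_{F_L}\mathbf 1\le\sqrt n\,(4\eta\delta)^L .$$

By (7), the probability of success is at most

$$4^L\sqrt n\,(4\eta\delta)^L(20/\delta)^L=\sqrt n\,(0.32)^L=2^{-\Omega(n)} .$$

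This proves the first statement of Theorem 4.

For the second, we use the masking reduction of [1]. Number the vertices $v_0=s,v_1,\dots,v_{n-1}$, and put $\phi(v_i)=n(2^i-1)$. Add $\phi(v)-\phi(u)$ to the weight of each edge $(u,v)$.

These added terms differ by at least $n$ between distinct edges, so they decide every weight comparison. Each finite label lies in $[\phi(v),\phi(v)+n-1]$, so $\phi$ decides every comparison of finite labels. Which labels are finite depends only on the earlier relaxations. A deterministic algorithm therefore performs the same relaxations on every input in the distribution, and the first statement applies. Averaging gives the bound for randomized algorithms. ∎

## 6. What remains open

Theorems 2 and 3 count steps in the decision-tree model of [1]. They do not bound the time needed to choose those steps, and we do not know whether their exponents are optimal. Theorem 1 uses the initialization $D[v]=\ell_{sv}$, as [1] does, and the adaptive problem with infinite initial labels remains open. So does the extension of Theorem 4 to edge queries.
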